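# Reading the winding number of a ring condensate throughout its discharge into a waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring-shaped condensate placed next to a rectilinear guide leaks atoms into it. Simulations by Safaei *et al.* showed that the leak distinguishes winding numbers $|\Omega|\le3$ until the first sound echo returns to the junction. We solve this problem for the time-dependent two-dimensional Gross–Pitaevskii equation in the limit of weak tunneling. For a stable current of any winding number, we prove that the left and right outputs have the ratio $\exp[4\Omega\,\mathrm{artanh}(k/q)]$. Here $k$ is the wavenumber of the guided atoms and $q^2$ is the binding energy of the guide, so no calibration of the ring is needed. The law survives exponentially many echoes and the loss of a finite fraction of the condensate, while the ring stays exponentially close to a stationary circulating state. For independent atoms, counting the two outputs is within a factor of two of the best measurement on the beam at small error probability.

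## I. Introduction

Atomtronics uses optical and magnetic potentials to build circuits for ultracold atoms [1]. The state of a closed superfluid circuit is labeled by an integer, the winding number $\Omega$ of its persistent current. Devices that store or process such currents need a way to read this integer while they operate [2].

Interference after expansion gives $\Omega$ directly but destroys the condensate [3]. A gentler method measures the Doppler shift of phonons [4]. Cavity proposals infer $\Omega$ from the frequencies of Bragg side modes [5], and have been extended to sign detection, back-action evasion and exceptional-point sensing [6–8]. These frequency measurements require the radius of the ring, and their theory rests on linearized models or on simulations.

Safaei, Kwek, Dumke and Amico proposed to observe only a rectilinear guide that is tunnel-coupled to the ring [9]. They found numerically that the left–right imbalance in the guide distinguishes $\Omega=0,\pm1,\pm2,\pm3$. They gave no formula for the imbalance. Moreover, the different magnitudes ceased to be distinguishable once the sound emitted at the junction had gone around the ring.

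Here we ask whether this circuit can give $\Omega$ from guide data alone, for as long as the ring carries a stable current. We prove that it can when the tunneling is weak. We obtain the two output rates in closed form and control the full nonlinear dynamics over the whole tunneling lifetime.

The exponential form of our law has a precedent in linear optics, where the directionality of a multipole coupled to a waveguide grows exponentially with its angular momentum [10,11]. Our stationary amplitude is the matter-wave version of that effect. The main new step is to show that an interacting, discharging condensate follows it in time. Quasistationary decay of condensates has been used as an approximation [12]. Adiabatic theorems are known for linear resonances [13,14] and for slowly driven Gross–Pitaevskii states [15,16], whereas here the drift is caused by the leak itself. Our proof uses the modulation and energy method of Weinstein [17] and a normal-form transformation in the spirit of Ref. [18].

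## II. The Circuit Structure

We set $\hbar=2m=1$ and place the center of the ring at the origin, with polar coordinates $(r,\varphi)$. The condensate obeys

$$
i\partial_t\psi=\left[-\nabla^2+V_r(r)+V_g(y-D)-iW(x)+g|\psi|^2\right]\psi . \tag{1}
$$

We normalize $\|\psi(0)\|=1$, so that $g>0$ includes the atom number. The potentials $V_r$ and $V_g$ are real, bounded and compactly supported, as are the step potentials of Ref. [9]. The support of $V_g$ lies in $[0,w]$. The distance $D$ is our large parameter.

The lowest transverse level of the guide is $E_1=-q^2<0$. Its normalized eigenfunction $\chi>0$ equals $\chi_0e^{qy}$ for $y\le0$. The rest of the transverse spectrum starts at $E_2\le0$. The guided wave and the remainder are

$$
a(x,t)=\int\chi(y-D)\psi\,dy,\qquad \psi_\perp=\psi-\chi(y-D)\,a .
$$

As in Ref. [9], an imaginary potential removes the atoms at the two ends. We take weak, smooth absorbers, $W=W_++W_-$, with

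$$
W_\pm(x)=\frac{\gamma}{1+e^{\beta(L\mp x)}},\qquad \gamma=L^{-2},\qquad L=\Lambda D, \tag{2}
$$

where $\beta$ and $\Lambda$ are positive constants. We monitor the detection rates and the populations of the two arms,

$$
\Gamma_\pm=2\int W_\pm|a|^2dx,\qquad n_\pm=\int_{\pm x>0}|a|^2dx .
$$

The isolated ring has stationary states $\Phi_\mu=f_\mu(r)e^{i\Omega\varphi}$ with $f_\mu>0$ and chemical potential $\mu=-\kappa^2$. Their norm $n(\mu)=\|\Phi_\mu\|^2$ increases with $\mu$. Far from the ring $f_\mu\simeq A(\mu)K_\Omega(\kappa r)$, where $A>0$ and $K_\Omega$ is the modified Bessel function. An atom of energy $\mu$ travels in the guide with wavenumber $k=\sqrt{\mu+q^2}$. We define $\theta$ by

$$
q=\kappa\cosh\theta,\qquad k=\kappa\sinh\theta . \tag{3}
$$

The excitations of the ring are described by the real-linear Bogoliubov operator and its energy,

$$
\mathcal Lu=(-\nabla^2+V_r-\mu+2g|\Phi|^2)u+g\Phi^2\bar u,\qquad \mathcal Q(u)=\mathrm{Re}\langle u,\mathcal Lu\rangle .
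$$

The guide is switched on suddenly, with $\psi(0)=\Phi_{\mu_0}$. We follow the discharge over an interval $J=[\mu_1,\mu_0]$ on which the following conditions hold.

- **(A)** The current is energetically stable: $\mathcal Q(u)>0$ unless $u$ is a real multiple of $i\Phi_\mu$.
- **(B)** One channel is open, $E_1<\mu<E_2$, and $k<\kappa$.
- **(C)** The set $\mathcal Z$ of values $\mu\in J$ at which $k^2$ equals a Bogoliubov frequency of the ring has measure zero.

Condition (A) is the Landau criterion. Appendix D proves it for any prescribed $\Omega$ in rings of large enough radius. It also proves that (C) holds for almost every $q$. Resonances need not be absent: $\mu$ may sweep through them.

## III. Results

Let $z=\sqrt{k^2+i\gamma}$, with $\mathrm{Re}\,z>0$. We define a rate and an outgoing wave by

$$
\Gamma_0=\frac{2\pi^2\chi_0^2A^2}{k}e^{-2qD},\qquad
\alpha_*(x)=i^{\Omega+1}\sqrt{\frac{\Gamma_0}{2k}}\,e^{\mp\Omega\theta}e^{iz|x|}\quad(\pm x>0). \tag{4}
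$$

**Theorem.** *Assume (A)–(C) and $\beta^2\le E_2-\mu_0$, and fix $\Lambda$ sufficiently large. There are constants $C$ and $D_0$ such that the following holds for $D\ge D_0$. The chemical potential defined by $n(\mu(t))=\|\psi(t)\|^2$ decreases to $\mu_1$ at a time $T$ with $e^{2qD}/C\le T\le Ce^{2qD}$. Moreover:*

*(i) There is a phase $\Theta(t)$ such that, for $0\le t\le T$,*

$$
\|e^{i\Theta}\psi-\Phi_{\mu(t)}\|_{H^1}\le e^{-qD/2}.
$$

*(ii) For every $t$ with $L^3\le t\le T$, we have $\|e^{i\Theta}a-\alpha_*\|\le(C/D)\|\alpha_*\|$ and*

$$
\Gamma_\pm=\Gamma_0e^{\mp2\Omega\theta}\,[1+O(1/D)],\qquad
n_\pm=\frac{\Gamma_0}{2\gamma}e^{\mp2\Omega\theta}\,[1+O(1/D)]. \tag{5}
$$

*All parameters are evaluated at $\mu(t)$, and the errors are uniform in $t$.*

*(iii) The fraction of atoms absorbed outside the guided channel up to time $T$ is at most $e^{-qD}$.*

The proof is given in Appendices A–C. Dividing the two outputs gives the readout law

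$$
\boxed{\;\Omega=\frac{\ln(\Gamma_-/\Gamma_+)}{4\,\mathrm{artanh}(k/q)}+O(1/D)\;} \tag{6}
$$

and the same formula holds with $n_-/n_+$. For large $D$, rounding returns $\Omega$ exactly, with its sign. The radius and profile of the ring, the interaction strength and the tunneling rate have all canceled.

The cancellation has a geometric origin. Over the ring, the guided waves have the form $e^{\pm ikx+qy}$. By Eq. (3), they are the single function $e^{\kappa y}$ rotated through opposite imaginary angles of magnitude $\theta$. A source of angular momentum $\Omega$ responds to these rotations with the factors $e^{\mp\Omega\theta}$. The interaction term $|\Phi|^2\Phi$ has the same angular momentum as $\Phi$, so it changes only the common prefactor.

This stationary argument does not by itself control the dynamics. The quench disturbs the tail of the condensate, whose amplitude at the guide exceeds that of the signal. The sound modes have no damping of their own, and atoms emitted below the energy $\mu$ can amplify them. The proof shows that the term in the energy balance that is linear in the excitations is a total time derivative. The remaining growth is too slow to matter within the lifetime $T$.

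The round-trip time of sound does not depend on $D$. Equation (6) therefore holds through exponentially many of the echoes that ended the readout in Ref. [9]. The excitations change the guided wave by a relative amount $O(e^{-qD/2})$. The larger error $O(1/D)$ comes from the linear response of the absorbing guide. The extracted fraction $1-n(\mu_1)$ is independent of $D$ and need not be small.

We next ask how many atoms one reading needs. For this we neglect the $O(1/D)$ error and make the usual mean-field assumption that the atoms are detected independently. By Eq. (4), each atom leaves in a state proportional to $e^{\Omega\theta}|-\rangle+e^{-\Omega\theta}|+\rangle$. The overlap $B$ of the normalized states for $\Omega$ and $\Omega+1$ satisfies

$$
B^{-2}=1+\frac{\sinh^2\theta}{\cosh^2[(2\Omega+1)\theta]} .
$$

Because the amplitudes are positive, $B$ is also the overlap $\sum\sqrt{pp'}$ of the two counting distributions.

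Suppose that $|\Omega|\le\Omega_m$ and that $M$ atoms are counted. The log-likelihood is concave in $\Omega$. A maximum-likelihood error thus requires one of the two neighbors of $\Omega$ to be at least as likely as $\Omega$. Markov's inequality, applied to the square root of the likelihood ratio, bounds each of these events by $B^M$. Hence

$$
P_{\rm err}\le2(1+\eta)^{-M/2},\qquad \eta=\frac{\sinh^2\theta}{\cosh^2[(2\Omega_m-1)\theta]} . \tag{7}
$$

Conversely, Helstrom's bound [19] for the pair $\Omega_m-1,\Omega_m$ at the same $k$ applies to every joint measurement on the $M$ atoms. It gives a worst-case error of at least $\frac12\big(1-\sqrt{1-B^{2M}}\big)\ge\frac14(1+\eta)^{-M}$. Counting is therefore optimal within a factor of two in $M$ as $P_{\rm err}\to0$. The choice $\theta=1/(2\Omega_m)$ gives $\eta>1/(10\Omega_m^2)$. Then $M=O(\Omega_m^2\ln(1/P_{\rm err}))$ atoms suffice, whatever the size of the condensate.

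## IV. Notes on Experimental Implementation

The inputs of Eq. (6) all belong to the guide. The constant $q$ is fixed by its cross section. The wavenumber $k$ drifts during the discharge, and can be obtained from the speed $2k$ of the atoms or from the decay length $k/\gamma$ of the density in Eq. (4). One image of the guide thus contains both $n_-/n_+$ and $k$.

The choice of $\theta$ is a compromise between contrast and flux. For a thin ring of radius $R$ we estimate $A\propto e^{\kappa R}$, so that $\Gamma_0$ contains a factor $e^{-2(q-\kappa)R}$ at fixed gap. Take the guide and ring of Ref. [9], with $q^2\approx19.2$ and $R\approx33$, and choose $\theta=0.1$. This factor is then about $e^{-1.4}$, and each unit of winding multiplies the output ratio by $1.49$. By Eq. (7), $1350$ atoms identify any $|\Omega|\le3$ with an error probability below $1\%$. This is about $0.2\%$ of the $6\times10^5$ atoms considered there.

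The theorem is asymptotic, and we have not computed $D_0$. It does not describe the simulations of Ref. [9], which use a narrow gap and operate close to the threshold of the second transverse mode. It also assumes a circular ring, the absorbers of Eq. (2), and two-dimensional mean-field dynamics at zero temperature. Thermal and quantum fluctuations of the ring are not covered.

## V. Conclusion

We have derived a closed-form relation between the winding number of a ring condensate and the imbalance in a weakly coupled guide, and proved it for the nonlinear time-dependent dynamics. It applies to stable currents of any winding number and needs no calibration of the ring. It remains valid over the tunneling lifetime, far beyond one round trip of sound. The ring can therefore be read continuously, and up to exponentially small corrections the only effect on it is the loss of the detected atoms.

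## Appendix A: Response of the guide

We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_p$ for the $L^p$ norm, and set $\|F\|_w=\int(1+x^2)|F|\,dx$. Inner products are antilinear in the first argument. A prime denotes $\partial_\mu$, and $\chi$ and $V_g$ are evaluated at $y-D$. The constants $C,c>0$ do not depend on $D$, $t$ or $\mu\in J$. Throughout, $D$ is large.

Let $h_m=-\partial_r^2-r^{-1}\partial_r+m^2/r^2+V_r+gf^2-\mu$. Since $h_\Omega f=0$ and $f>0$, we have $h_\Omega\ge0$, and $h_\Omega+2gf^2$ is strictly positive. By the implicit function theorem $f$ is smooth in $\mu$, with $f'=(h_\Omega+2gf^2)^{-1}f$. In particular $n'>0$. Outside the ring, the comparison principle shows that $f$ and $f'$ decay at any exponential rate below $\kappa$.

By (B) we can fix $\kappa_1$ with $q/2<\kappa_1<\kappa(\mu_0)$. Put

$$
\epsilon=e^{-qD},\qquad\delta=e^{-\kappa_1D}.
$$

Both $\epsilon/\delta$ and $\delta^2/\epsilon$ are exponentially small. For some $c_1>0$,

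$$
|\Phi|+|\Phi'|\le Ce^{-\kappa_1|y|-c_1|x|},\qquad \chi\le Ce^{-q|y-D|}\le C\epsilon e^{qy}. \tag{A1}
$$

The absorber satisfies $W\le\gamma$, $|W_{xx}|\le\beta^2W$ and $\|\gamma-W\|_1=2/L$. Also $W\ge\gamma/2$ for $|x|\ge L$. We take $\Lambda$ so large that

$$
W(x)e^{-c_1|x|/2}\le\epsilon^4,\qquad e^{-c_0L}\le\epsilon, \tag{A2}
$$

where $c_0$ is the absolute constant of the next lemma.

**Lemma 1.** *Let $\mathcal A=-\partial_x^2-iW$. For real $\lambda$ and $t\ge0$, we have $\|(\mathcal A-\lambda)^{-1}\|\le CL^2$ and $\|e^{-it\mathcal A}\|\le Ce^{-c_0t/L^2}$.*

*Proof.* We use a standard cutoff argument of control theory [20]. After rescaling we may take $L=1$, using only that $0\le W\le1$ and that $W\ge1/2$ for $|x|\ge1$.

Let $(\mathcal A-\lambda)v=F$ and $\varrho=\|F\|+(\|F\|\|v\|)^{1/2}$. Taking the imaginary part of the product with $v$ gives $\int W|v|^2\le\|F\|\|v\|$. Thus $\|Wv\|$ and the norm of $v$ on $|x|\ge1$ are at most $C\varrho$.

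Choose a cutoff $\zeta$ supported in $(-2,2)$ and equal to one on $[-1,1]$. Then

$$
(-\partial_x^2-\lambda)\zeta v=G_1+\partial_xG_2,\qquad G_1=\zeta(F+iWv)+\zeta_{xx}v,\quad G_2=-2\zeta_xv,
$$

with $\|G_1\|+\|G_2\|\le C\varrho$. If $\lambda=p^2\ge0$, integrate from $x=-2$ with the kernel $\sin[p(x-\tilde x)]/p$. This kernel and its derivative are bounded on the interval, uniformly in $p$. If $\lambda<0$, multiply by $\zeta\bar v$ and use the Poincaré inequality. In both cases $\|\zeta v\|\le C\varrho$, and hence $\|v\|\le C\|F\|$.

Wei's theorem [21] states that an m-accretive operator $H$ on a Hilbert space obeys $\|e^{-tH}\|\le e^{\pi/2-t\Psi}$, where $\Psi=\inf\|(H-i\lambda)v\|$ over real $\lambda$ and unit vectors $v$ in its domain. Applied to $H=i\mathcal A$, it gives the decay. The resolvent bound follows by Laplace transform. ∎

**Lemma 2.** *If $i\dot b=[\mathcal A-\lambda(t)]b+F_1+F_2+F_3$ with real $\lambda(t)$, then*

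$$
\|b(t)\|\le Ce^{-c_0(t-t_0)/L^2}\|b(t_0)\|+C\sup_{[t_0,t]}\Big[L\|F_1\|_w+L^{3/2}\Big|\!\int\! F_1dx\Big|+L^{3/2}\|F_2\|_1+L^2\|F_3\|\Big].
$$

*Proof.* A time-dependent phase removes $\lambda$. First take $W=0$, zero initial data, and a time interval of length at most $L^2$. The squared norm of the response to a source $F$ is a double time integral of terms

$$
(4\pi i\tau)^{-1/2}\iint\overline{F(x,t_1)}\,e^{i(x-\tilde x)^2/4\tau}F(\tilde x,t_2)\,dx\,d\tilde x,\qquad\tau=t_1-t_2 .
$$

For $F_2$, bounding the exponential by one gives $CL^3\sup\|F_2\|_1^2$. For $F_1$, we use

$$
|e^{i(x-\tilde x)^2/4\tau}-1|\le C\min(1,|\tau|^{-1})(1+x^2)(1+\tilde x^2).
$$

This gives $CL^3\sup|\int F_1|^2+CL^2\sup\|F_1\|_w^2$. The bound for $F_3$ follows from unitarity.

Since $L^2W\le1$, Duhamel's formula shows that restoring $W$ at most doubles these bounds on the norm. Finally, divide $[t_0,t]$ into intervals of length at most $L^2$ and sum the responses geometrically by Lemma 1. ∎

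## Appendix B: Stationary emission

Put $\mathcal M=-\partial_x^2-k^2$. We define the source $s$ and the stationary guided wave $\alpha$ by

$$
s(x)=\int\chi\,(V_r+g|\Phi|^2)\Phi\,dy,\qquad(\mathcal M-iW)\alpha=-s .
$$

Equation (A1) gives $|s|+|s'|\le C\epsilon e^{-c_1|x|}$.

**Lemma 3.** *We have $\|\alpha\|_\infty\le C\epsilon$, $\|\alpha\|\le C\epsilon L$, $\|\alpha'\|\le C\epsilon L^3$ and $\|\alpha-\alpha_*\|\le C\epsilon$.*

*Proof.* Let $\hat s(p)=\int e^{-ipx}s\,dx$. We have $\chi=\chi_0\epsilon e^{qy}$ for $y\le D$. Using this expression also for $y>D$ changes $\hat s(\pm k)$ by $O(\delta^3)$, because $3\kappa_1>q$.

By Eq. (3), $\mp ikx+qy=\kappa r\sin(\varphi\mp i\theta)$. The angular integrand is entire and periodic, so we can shift the contour:

$$
\int_0^{2\pi}e^{i\Omega\varphi}e^{\kappa r\sin(\varphi\mp i\theta)}d\varphi=2\pi i^\Omega e^{\mp\Omega\theta}I_\Omega(\kappa r).
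$$

The stationary equation and the Bessel Wronskian give the radial integral,

$$
\int_0^\infty I_\Omega(\kappa r)(V_r+gf^2)f\,r\,dr=\lim_{r\to\infty}r\,[I_\Omega\partial_rf-f\partial_rI_\Omega]=-A .
$$

This also shows that $A$ is continuous in $\mu$. It is nonzero because $gf^2$ decays exponentially, so that every nonzero decaying solution of $h_\Omega v=0$ is asymptotic to a nonzero multiple of $K_\Omega$. Thus

$$
\hat s(\pm k)=-2\pi i^\Omega\chi_0A\epsilon\,e^{\mp\Omega\theta}+O(\delta^3). \tag{B1}
$$

The operator $\mathcal M-i\gamma$ has the Green function $\mathcal G=ie^{iz|x|}/2z$, with $\|\mathcal G\|_\infty\le C$ and $\|\mathcal G\|\le CL$. We write

$$
\alpha=-\mathcal G*[s+i(\gamma-W)\alpha].
$$

Since $\|\gamma-W\|_1=2/L$, this gives $\|\alpha\|_\infty\le C\epsilon$, and then $\|\alpha+\mathcal G*s\|\le C\epsilon$. For $\pm x>0$, the localization of $s$ gives

$$
\mathcal G*s=\frac{i}{2z}\hat s(\pm z)e^{iz|x|}+O(\epsilon e^{-c_1|x|/2}).
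$$

Now $z=k+O(\gamma)$, so Eq. (B1) yields $\|\alpha-\alpha_*\|\le C\epsilon$. It follows that $\|\alpha\|\le C\epsilon L$. Finally $(\mathcal M-iW)\alpha'=\alpha-s'$, and Lemma 1 bounds $\alpha'$. ∎

Since $2\,\mathrm{Im}\,z=(\gamma/k)[1+O(\gamma^2)]$, the wave $\alpha_*$ has populations $(\Gamma_0/2\gamma)e^{\mp2\Omega\theta}[1+O(\gamma^2)]$, which are of order $\epsilon^2L^2$. In addition, $\|W_\pm-\gamma\mathbf 1_{\pm x>0}\|_1\le C/L$. Therefore

$$
\|e^{i\Theta}a-\alpha\|\le C\epsilon\quad\text{implies statement (ii) of the theorem.} \tag{B2}
$$

## Appendix C: Excitations during the discharge

The cubic term is locally Lipschitz in $H^2(\mathbb R^2)$. Equation (1) therefore has a solution in $C(H^2)\cap C^1(L^2)$. By the Brezis–Gallouët argument [22], it continues as long as its $H^1$ norm is bounded. This regularity justifies the calculations below.

### 1. Decomposition

Define $\mu(t)$ as in the theorem and $\Theta=-\arg\langle\Phi',\psi\rangle$. Write $\psi=e^{-i\Theta}(\Phi+u)$. Then

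$$
\mathrm{Im}\langle\Phi',u\rangle=0,\qquad2\,\mathrm{Re}\langle\Phi,u\rangle=-\|u\|^2 . \tag{C1}
$$

Set $Y(t)=\delta^2+\sup_{[0,t]}\|u\|_{H^1}^2$. We work on the maximal time interval on which

$$
\mu\in J,\qquad Y\le\epsilon/L . \tag{C2}
$$

We shall show that the second condition never becomes an equality.

With $\nu=\dot\Theta-\mu$ and $\mathcal N=2\Phi|u|^2+\bar\Phi u^2+|u|^2u$, the excitation obeys

$$
i\dot u=\mathcal Lu+\mathcal R,\qquad\mathcal R=(V_g-iW-\nu)(\Phi+u)+g\mathcal N-i\dot\mu\Phi' . \tag{C3}
$$

The norm balance is $n'\dot\mu=-2\int W|\psi|^2$, and Eq. (A2) gives $\int W|\psi|^2\le C\gamma Y$. Next pair Eq. (C3) with $\Phi'$, using $\mathcal L\Phi'=\Phi$ and Eq. (C1):

$$
\nu\,\mathrm{Re}\langle\Phi',\Phi+u\rangle=-\tfrac12\|u\|^2+\mathrm{Re}\langle\Phi',(V_g-iW)(\Phi+u)+g\mathcal N\rangle-\dot\mu\,\mathrm{Im}\langle\Phi'',u\rangle .
$$

The coefficient of $\nu$ is close to $n'/2$. Both $\Phi$ and $\Phi'$ have norm $O(\delta)$ on the guide. Hence

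$$
|\dot\mu|\le C\gamma Y,\qquad|\nu|\le CY . \tag{C4}
$$

### 2. The guided wave

Write $e^{i\Theta}a=\alpha+b$. Projecting Eq. (1) on $\chi$ gives

$$
i\dot b=(\mathcal M-iW-\nu)b+F_l+F_n-\nu\alpha-i\dot\mu\alpha', \tag{C5}
$$

$$
F_l=\int\chi\,[(V_r+2g|\Phi|^2)u+g\Phi^2\bar u]\,dy,\qquad F_n=g\int\chi\,\mathcal N\,dy .
$$

We use Eq. (A1), the inequality $2\kappa_1>q$, the Sobolev embedding and Lemma 3 to obtain

$$
\|F_l\|_w\le C\epsilon Y^{1/2},\qquad\|F_n\|_1\le CY^{3/2}\le C\epsilon Y^{1/2}/L,\qquad\|\nu\alpha+i\dot\mu\alpha'\|\le C\epsilon LY .
$$

Initially $\|b\|\le C\delta$, since $\|\int\chi\Phi\,dy\|\le C\delta$. Lemma 2 and Eq. (A2) then give

$$
\|b\|\le C\delta\quad(t\ge0),\qquad\|b\|\le CL^{3/2}\epsilon Y^{1/2}\quad(t\ge L^3). \tag{C6}
$$

The last expression is much smaller than $\epsilon$. By Eq. (B2), statement (ii) holds as long as (C2) does. Since $\int W|\psi|^2\ge\int W|a|^2$, we also obtain

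$$
-\dot\mu\ge c\epsilon^2\qquad(t\ge L^3). \tag{C7}
$$

### 3. A sharper bound away from resonances

The power $L^{3/2}$ in Eq. (C6) comes from slow atoms at the bottom of the band. We now remove their source when $\mu$ is not resonant. Put $\mathbf u=(u,\bar u)$, $\sigma_3=\mathrm{diag}(1,-1)$, and

$$
\mathbb L=\begin{pmatrix}\ell&g\Phi^2\\ g\bar\Phi^2&\ell\end{pmatrix},\qquad\ell=-\nabla^2+V_r-\mu+2g|\Phi|^2,\qquad\mathbb B=\mathbb L+k^2\sigma_3 .
$$

The Bogoliubov frequencies are the eigenvalues of $\sigma_3\mathbb L$, and the real ones come in pairs of opposite sign. The operator $\mathbb B$ is self-adjoint, and its essential spectrum starts at $\kappa^2-k^2>0$. It is therefore invertible exactly when $\mu\notin\mathcal Z$. In particular, $\mathcal Z$ is closed.

Let $\mathcal U$ be an open neighborhood of $\mathcal Z$ in $J$. Constants that depend on it are written $C_{\mathcal U}$. Suppose that $t\ge L^3$ and $\mu(t)\notin\mathcal U$. By Eq. (C4), $\mu$ changes by at most $CLY$ during $[t-L^3,t]$. So $\|\mathbb B^{-1}\|\le C_{\mathcal U}$ on that interval.

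We have $\int F_l\,dx=\langle\Xi,\mathbf u\rangle$ with $\Xi=\chi\,(V_r+2g|\Phi|^2,\ g\bar\Phi^2)$. Let $Z=\mathbb B^{-1}\Xi$. Equation (A1) gives

$$
\|Z\|_{H^2}+\|Z'\|+\|yZ\|\le C_{\mathcal U}\epsilon .
$$

The weighted bound follows from $\mathbb B(yZ)=y\Xi-2\partial_yZ$, applied first to bounded approximations of $y$. By Eq. (C3), the quantity $G=\langle Z,\sigma_3\mathbf u\rangle$ obeys

$$
i\dot G+k^2G-\int F_l\,dx=\langle Z,(\mathcal R,\bar{\mathcal R})\rangle+i\dot\mu\langle Z',\sigma_3\mathbf u\rangle .
$$

The right side is at most $C_{\mathcal U}\epsilon Y^{1/2}/L$ in modulus. Indeed, the $V_g$ term gains a factor $1/D$ from the bound on $yZ$. The term $Wu$ gains a factor $\gamma$, and $W\Phi$ is $O(\epsilon^4)$. All other terms are bounded by $C_{\mathcal U}\epsilon Y$.

Fix a smooth, compactly supported function $\rho(x)$ with integral one. Then $b-G\rho$ satisfies Eq. (C5) with $F_l$ replaced by

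$$
F_1=F_l-(i\dot G+k^2G)\rho-G\rho_{xx}-(iW+\nu)G\rho .
$$

Since $|G|\le C_{\mathcal U}\epsilon Y^{1/2}$, we have $\|F_1\|_w+L|\int F_1dx|\le C_{\mathcal U}\epsilon Y^{1/2}$. Lemma 2 on $[t-L^3,t]$, together with Eq. (A2), gives

$$
\|b(t)\|\le C_{\mathcal U}L\epsilon Y^{1/2}\qquad(t\ge L^3,\ \mu(t)\notin\mathcal U). \tag{C8}
$$

### 4. The excess energy controls the excitations

Define

$$
\mathcal K_\mu(\psi)=\int\Big[|\nabla\psi|^2+(V_r-\mu)|\psi|^2+\tfrac g2|\psi|^4\Big],\qquad
\mathcal F=\mathcal K_\mu(\psi)-\mathcal K_\mu(\Phi)+\langle\psi,V_g\psi\rangle .
$$

Expanding around $\Phi$, we find

$$
\mathcal F=\mathcal Q(u)+\langle u,V_gu\rangle+O(\delta^2+\delta\|u\|+\|u\|_{H^1}^3).
$$

The essential spectrum of $\mathcal L$ starts at $\kappa^2>0$. Condition (A) and the compactness of $J$ therefore imply

$$
\mathcal Q(v)+(\mathrm{Im}\langle\Phi',v\rangle)^2\ge c\|v\|^2 .
$$

Choose cutoffs in $y$ with $j_1^2+j_2^2=1$ and derivatives $O(1/D)$, such that $j_1=1$ for $y\le D/3$ and $j_2=1$ for $y\ge2D/3$. Splitting the quadratic form between $j_1u$ and $j_2u$ costs $O(D^{-2})\|u\|^2$.

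By Eq. (C1), the first piece contributes at least $c\|j_1u\|^2-o(1)\|u\|^2$. On the second piece $V_r$ vanishes and the interaction terms are nonnegative. With $\Delta=E_2-\mu_0$, it contributes at least

$$
\Delta\|j_2u\|^2-(\Delta+k^2)\Big\|\int\chi j_2u\,dy\Big\|^2 .
$$

The last norm is at most $\|a\|+C\delta+o(1)\|u\|$, and $\|a\|\le C\delta$ by Eq. (C6). So $\mathcal Q(u)+\langle u,V_gu\rangle\ge c\|u\|^2-C\delta^2$. The same form is also at least $\|\nabla u\|^2-C\|u\|^2$. Combining the two bounds gives

$$
c\|u\|_{H^1}^2\le\mathcal F+C\delta^2 . \tag{C9}
$$

### 5. Growth of the excess energy

The explicit dependence of $\mathcal F$ on $\mu$ drops out of its time derivative, because $\|\psi\|=\|\Phi\|$. Thus

$$
\dot{\mathcal F}=-2\,\mathrm{Re}\langle W\psi,(-\nabla^2+V_g+V_r-\mu+g|\psi|^2)\psi\rangle .
$$

Since $W$ depends only on $x$, the contributions of $\chi a$ and $\psi_\perp$ to the term with $-\nabla^2+V_g-\mu$ separate. We use

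$$
\mathrm{Re}\langle Wv,-v_{xx}\rangle=\int W|v_x|^2-\tfrac12\int W_{xx}|v|^2, \tag{C10}
$$

together with $\beta^2\le\Delta$ and Eq. (A2). This gives

$$
\dot{\mathcal F}\le\Pi-\Delta\int W|\psi_\perp|^2-2g\int W|\psi|^4+C\epsilon^4,\qquad\Pi=-2\,\mathrm{Re}\langle Wa,\mathcal Ma\rangle .
$$

Insert $e^{i\Theta}a=\alpha+b$ and $\mathcal M\alpha=iW\alpha-s$. The terms containing $Ws$ are $O(\epsilon^4)$, and so

$$
\Pi=-2\,\mathrm{Re}\langle Wb,\mathcal Mb\rangle-2\,\mathrm{Re}\langle W\alpha,(\mathcal M-iW)b\rangle+O(\epsilon^4).
$$

By Eq. (C10), the first term is at most $C\gamma\|b\|^2$. By Eq. (C5), the second equals

$$
-\frac{d}{dt}2\,\mathrm{Re}\langle W\alpha,ib\rangle+2\dot\mu\,\mathrm{Re}\langle W\alpha',ib\rangle-2\,\mathrm{Re}\langle W\alpha,\nu(\alpha+b)+i\dot\mu\alpha'\rangle+2\,\mathrm{Re}\langle W\alpha,F_l+F_n\rangle .
$$

Lemma 3 and Eq. (C4) bound the two middle terms by

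$$
CY(\epsilon^2+\epsilon\|b\|/L)\le C(\epsilon^2Y+\gamma\|b\|^2).
$$

In the last term, the parts containing $V_r$ or $\Phi$ are $O(\epsilon^4)$. The rest is bounded by

$$
C\epsilon\int W|\psi|^3+C\epsilon^4\le g\int W|\psi|^4+C\epsilon^2\int W|\psi|^2+C\epsilon^4 .
$$

The quartic integral is absorbed by the negative quartic term in $\dot{\mathcal F}$. Since $\epsilon^4\le\epsilon^2Y$, we arrive at

$$
\frac{d}{dt}\big[\mathcal F+2\,\mathrm{Re}\langle W\alpha,ib\rangle\big]+\Delta\int W|\psi_\perp|^2\le C(\gamma\|b\|^2+\epsilon^2Y). \tag{C11}
$$

### 6. End of the proof

Both $\mathcal F(0)$ and $\langle W\alpha,b\rangle$ are $O(\delta^2)$. We integrate Eq. (C11) and use Eqs. (C6), (C8) and (C9). The times before $L^3$ contribute at most $CL\delta^2$, so

$$
Y(t)+\int_0^t\!\!\int W|\psi_\perp|^2\le CL\delta^2+\int_{\min(t,L^3)}^t\big[C_{\mathcal U}+CL\,\mathbf 1_{\mathcal U}(\mu)\big]\epsilon^2Y\,d\tilde t .
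$$

By Eq. (C7), the last integral covers a time at most $C/\epsilon^2$. Of this time, at most $C|\mathcal U|/\epsilon^2$ is spent with $\mu\in\mathcal U$. Gronwall's inequality bounds the left side by

$$
C_{\mathcal U}L\,\delta^2\exp(C\Lambda D|\mathcal U|),
$$

where $C$ does not depend on $\mathcal U$.

By (C), we can choose $\mathcal U$ with $C\Lambda|\mathcal U|\le\kappa_1-q/2$. The bound becomes $C_{\mathcal U}L\epsilon\,e^{-(\kappa_1-q/2)D}$, which is below $\epsilon/2L$ for large $D$. Hence (C2) persists until $\mu=\mu_1$. This proves (i) and (iii), and Step 2 gives (ii).

Equation (C7) gives $T\le C/\epsilon^2$. The loss before time $L^3$ and the loss outside the guided channel are both exponentially small, while $\Gamma_\pm\le C\epsilon^2$ afterwards. So $T\ge c/\epsilon^2$. ∎

## Appendix D: Validity of the assumptions

**Proposition.** *Let $V_r(r)=V_0(r-R)$, where $V_0$ is bounded and compactly supported, and $-\partial_\xi^2+V_0(\xi)$ has lowest level $e_0<0$. For any integer $\Omega$ and any compact interval $J\subset(e_0,0)$, condition (A) holds for all sufficiently large $R$.*

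*Proof.* For large $R$, the lowest linear level with angular momentum $\Omega$ lies below $J$. A positive profile $f$ is then obtained by minimizing $\mathcal K_\mu$ in that sector.

Expand $u$ in angular harmonics. For $j\ge1$, the harmonics $\Omega+j$ and $\Omega-j$, with radial parts $u_1$ and $\bar u_2$, contribute

$$
\mathcal Q_j=\langle u_1,h_{\Omega+j}u_1\rangle+\langle u_2,h_{\Omega-j}u_2\rangle+g\|f(u_1+u_2)\|^2 .
$$

The harmonic $\Omega$ contributes $\langle u_0,h_\Omega u_0\rangle+2g\|f\,\mathrm{Re}\,u_0\|^2$, which vanishes only for the phase mode. For $j>2|\Omega|$, both $h_{\Omega\pm j}$ are positive. This leaves finitely many $j$. It suffices to show that every sequence $R\to\infty$, $\mu\to\mu_*$ has a subsequence along which these $\mathcal Q_j$ are positive.

The maximum principle gives $gf^2\le\|V_0\|_\infty$. Comparison with Bessel functions on both sides of the well gives $f\le Ce^{-c|r-R|}\min(1,r)^{|\Omega|}$. Along a subsequence, $f(R+\xi)$ therefore converges to a solution of

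$$
h_\infty f_\infty=0,\qquad h_\infty=-\partial_\xi^2+V_0+gf_\infty^2-\mu_* .
$$

We have $h_\infty\ge0$ because $h_\Omega\ge0$. Since $\mu_*>e_0$, this forces $f_\infty\ne0$. So $f_\infty$ spans the kernel of $h_\infty$.

Fix $m$, and let $v$ be normalized radial functions with bounded $\langle v,h_mv\rangle$. For a local weak limit $v_\infty$ of $\sqrt R\,v(R+\xi)$, lower semicontinuity gives

$$
\liminf\langle v,h_mv\rangle\ge\langle v_\infty,h_\infty v_\infty\rangle+|\mu_*|(1-\|v_\infty\|^2).
$$

If the left side is not positive, then $v_\infty$ is normalized and proportional to $f_\infty$. Two orthogonal sequences cannot both have such limits. Together with cutoffs of $f_\infty$ as trial functions, this shows three things:

- the lowest eigenvalue $\lambda_m$ of $h_m$ tends to zero;
- the rest of the spectrum stays above some $c>0$;
- the normalized positive ground states satisfy $\|v_m-v_\Omega\|\to0$.

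The same Bessel comparison gives $v_m\le CR^{-1/2}e^{-c|r-R|}\min(1,r)^{|m|}$. Green's identity,

$$
\lambda_m\langle v_m,v_\Omega\rangle=(m^2-\Omega^2)\langle v_m,r^{-2}v_\Omega\rangle,
$$

then yields $R^2\lambda_m\to m^2-\Omega^2$.

Decompose $u_1$ and $u_2$ into ground-state components with coefficients $d_1,d_2$ and orthogonal remainders $u^\perp$. Lower the explicit factor $g$ in $\mathcal Q_j$ to $S/R^2$, with $S$ fixed. We obtain

$$
R^2\mathcal Q_j\ge(j^2+2j\Omega-o(1))|d_1|^2+(j^2-2j\Omega-o(1))|d_2|^2+cS|d_1+d_2|^2+(cR^2-CS)\|u^\perp\|^2 .
$$

The limiting form in $(d_1,d_2)$ has positive trace and determinant $j^2(j^2-4\Omega^2+2cS)$. It is positive for large $S$. ∎

For fixed $\mu$, the operators $\mathbb L+\lambda\sigma_3$ form an analytic Fredholm family outside the real half-lines $|\lambda|\ge\kappa^2$. They are invertible for large imaginary $\lambda$. The Bogoliubov frequencies in $(0,\kappa^2)$ are therefore discrete, and only countably many $q$ are resonant at each $\mu$. By Fubini's theorem, (C) holds for almost every $q$ compatible with (B).

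Finally, (B) is met by a narrow square guide with a single bound state and $|\mu_1|<q^2<2|\mu_0|$. The normalization $n(\mu_0)=1$ only fixes $g$, since $gf^2$ is independent of $g$ at fixed $\mu$. All the assumptions can thus be satisfied together for every winding number.
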